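\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\so{\mathfrak{so}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\la{\lambda}
\def\al{\alpha}
\def\ep{\epsilon}
\def\Om{\Omega}
\def\hf{\tfrac12}
\def\hgt{\operatorname{ht}}
\newtheorem*{main}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Unitary representations of $U'_q\so_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of $U'_q\so_n$, $n\geq 5$, by bounded self-adjoint operators, for every $q$ on the unit circle with $q^4\neq1$. No highest weight, integrality or finite dimension is assumed. Apart from those coming from a quantum torus, there are finitely many, and we list them explicitly.
\end{abstract}

\maketitle

Following Wenzl \cite{W}, we call a representation of the non-standard deformation $U'_q\so_n$ of \cite{GK} {\it unitary} if its generators act on a Hilbert space by bounded self-adjoint operators. For $|q|=1$, examples arise from tensor powers of spinor representations \cite{W12}, \cite{W20} and from quantum tori \cite{RW}. The case $n=3$ was treated in \cite{ST}. For general $n$, the closest result is \cite[Theorem 6.6]{W}. It states that if $q$ has order $\ell$ and $\la_1\leq\ell/4$, then the Verma module for the dominant integral weight $\la$ has at most one simple unitary quotient in the classical case, and at most $2^{\lfloor (n-1)/2\rfloor}$ in the non-classical case. This does not decide which weights occur, or what the other unitary representations are. The work on simple modules in \cite{IK}, \cite{IK2} and, more recently, \cite{SZ} concerns the algebraic theory. Here we answer both questions.

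Throughout, $q=e^{i\theta}$ with $0<\theta<\pi$ and $\theta\neq\pi/2$. We put $h=\pi/\theta$ and denote the order of $q^2$ by $p$, so $3\leq p\leq\infty$. For a dominant integral weight $\la$ of $\so_n$ let
$$N=2\la_1,\qquad a_j=\#\{i:\ |\la_i|>\la_1-j\}.$$
For odd $N$ let $\eta=(-1)^{(N-1)/2}$ and
$$I_N=\Big\{\theta:\ 0<\eta\Big(\theta-\frac\pi2\Big)<\frac{\pi}{2N}\Big\},\qquad
\theta_N=\frac\pi2\Big(1+\frac{\eta}{N+2}\Big)\in I_N.$$
We say that $\la$ is {\it allowed} at $\theta$ if $N<p$ and one of the following holds.
\begin{itemize}
\item[(U1)] $N\leq2$.
\item[(U2)] $N=3$, and either $2h>n+1-a_1$, or $2h$ is an integer $>n+1-2a_1$.
\item[(U3)] $N\geq4$, and either $h>n+N-3-a_2$, or $h$ is an integer $>n+N-3-a_1-a_2$. If $N$ is even and $\theta>\pi/2$, read $\pi/(\pi-\theta)$ for $h$.
\item[(U4)] $N\geq5$ is odd, $\theta=\theta_N$ and $n-2a_1\leq3$.
\item[(U5)] $N\geq5$ is odd, $\theta\in I_N$, $n\leq6$ and $a_1=\lfloor n/2\rfloor$.
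\end{itemize}
A representation is {\it toric} if it is contained in one of the form $B_j=(u_j+u_j^{-1})/(2\sin\theta)$, with unitaries satisfying $u_ju_{j+1}=qu_{j+1}u_j$ and $u_ju_k=u_ku_j$ for $|j-k|>1$.

\begin{main}
Let $n\geq5$. Up to equivalence, the following is a complete list, without repetitions, of the irreducible unitary representations of $U'_q\so_n$.

(a) The irreducible toric representations, described in Proposition \ref{torus}.

(b) One classical representation $L_\la$ for each $\la$ allowed at $\theta$. It has an orthonormal basis of Gelfand--Tsetlin patterns, given in Lemma \ref{special}.

(c) For each $\la$ allowed at $\pi-\theta$ whose coordinates are positive and in $\hf+\Z$, exactly $2^{n-1}$ non-classical representations. They are related by the sign changes $B_j\mapsto\pm B_j$.
\end{main}

The value $\theta=\pi/2$ has to be excluded, as the problem is wild there; see Section \ref{discuss}.

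The paper is organized as follows. Section 1 recalls the known representations, and Section 2 deals with $U'_q\so_3$. In Section 3 we recognize toric representations by the vanishing of a Casimir element. Section 4 sets up highest weights. In Section 5 we show that every other irreducible unitary representation is classical, up to a twist exchanging $q$ and $-q$. Section 6 determines the highest weights which occur. The last section compares our results with earlier ones.

\section{Definitions and known representations}

\subsection{Definitions}
Put $q^x=e^{i\theta x}$, $[x]=(q^x-q^{-x})/(q-q^{-1})$ and $\{x\}=q^x+q^{-x}$. We often use $[x]^2-[y]^2=[x+y][x-y]$. Let $z(\al)=\al+\al^{-1}$, and let $G$ be the group generated by $q^2$.

The algebra $U_n=U'_q\so_n$ has generators $B_1,\dots,B_{n-1}$, with $B_iB_j=B_jB_i$ for $|i-j|>1$ and
\begin{equation}\label{serre}
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\qquad\text{for }|i-j|=1 .
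\end{equation}
We refer to \eqref{serre} as $R(i,j)$, and to the subalgebra generated by $B_i,B_{i+1}$ as the $i$-th {\it pair}. We put $X_i=2\sin\theta\,B_i$. A real number $x$ is a {\it weight} of $B_i$, or of $X_i$, if $[x]$ is an eigenvalue of $B_i$. The eigenvalue determines $x$ up to $x\mapsto x+2h$ and $x\mapsto h-x$. We call $x$ {\it extreme} if $\{x\}=0$, i.e.\ if the eigenvalue of $X_i$ is $\pm2$. We call it {\it singular} if $x+\Z$ contains an extreme number, i.e.\ if $-q^{2x}\in G$.

Two standard facts will be used. A point in the joint spectrum of commuting self-adjoint elements in a unitary representation is a joint eigenvalue in some irreducible one; this follows by extending a character to a pure state. Also, the restriction of an irreducible unitary representation to a subalgebra is a direct integral of irreducible ones, its {\it constituents}. Null sets are ignored.

\subsection{Twists}
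Let $\Gamma$ be the regular representation of the algebra generated by self-adjoint involutions $\gamma_1,\dots,\gamma_{n-1}$, where neighbors anticommute and all others commute. If $H$ is a unitary representation at $\theta$, the operators $B_i\otimes\gamma_i$ define one at $\pi-\theta$ on $H\otimes\Gamma$; compare \cite[Section 2]{W20}. The operators $\gamma_i\otimes\gamma_i$ commute, so $H\otimes\Gamma\otimes\Gamma$ is a finite sum of sign changes of $H$, all of which occur. Hence, for irreducible $H$, the module $H\otimes\Gamma$ is a finite sum of irreducible modules, the {\it twists} of $H$. This gives a bijection between irreducible representations at $\theta$ and at $\pi-\theta$, both taken up to sign changes. Twists, sign changes and the reflection $B_i\mapsto B_{n-i}$ preserve the class of toric representations.

\subsection{Known representations}
We recall the classical representations from \cite[Section 3]{IK}. A {\it pattern} is a sequence of dominant weights $(\la_{i,k})_i$ of $\so_k$, $k\leq n$, its {\it rows}, with all entries congruent mod $\Z$ and
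$$\la_{i,k+1}\geq|\la_{i,k}|\geq|\la_{i+1,k+1}|$$
whenever these entries exist. We call $k$ the level; rows $0$ and $1$ are empty. Put $l_{i,k}=\la_{i,k}+k/2-i$ and $P_k(u)=\prod_i([l_{i,k}]^2-[u]^2)$.

For positive real $q$, the patterns with top row $\la$ form a basis of a module $V_\la$. After rescaling the basis, each $B_k$ is a real symmetric matrix which only changes row $k$. Its off-diagonal entries join patterns in which one $l_{j,k}$ takes the two values $u\pm\hf$. The square of such an entry is
\begin{equation}\label{GT}
w=\frac{P_{k+1}(u)P_{k-1}(u)}{d_k(u)\hat P_k(u-\hf)\hat P_k(u+\hf)}.
\end{equation}
Here $\hat P_k$ omits the $j$-th factor, and $d_k(u)$ is $\{u-\hf\}\{u+\hf\}$ for even $k$ and $[u]^2[2u-1][2u+1]$ for odd $k$. Diagonal entries occur only for odd $k$. They equal $\prod_i[l_{i,k+1}]\prod_i[l_{i,k-1}]/P_k(\hf)$, read as $0$ if the numerator contains $[0]$.

We continue all entries analytically to $\operatorname{Im}\theta>0$. Their values at our real $\theta$ are understood as limits, when these exist. For $n=3$, the module $V_j$ has the weights $-j,\dots,j$, and
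\begin{equation}\label{w3}
w=\frac{[j+\hf]^2-[u]^2}{\{u-\hf\}\{u+\hf\}},\qquad |u|\leq j-\hf .
\end{equation}
For $|u|=j-\hf$ this equals $[j]/\{j-1\}$.

We write $N=2s$ throughout. Call $N$ {\it regular} if $N<p$, or if $N=p$ and $q^p=-1$. Then $[s],[s-1],\dots,[-s]$ are distinct.

\begin{lemma}\label{limit}
Let $N$ be regular, and let $j\geq0$ run through $s,s-1,\dots$

(a) The $V_j$ exist at $\theta$ and are simple. Their isomorphism classes do not change if $B_1$ and $B_2$ are interchanged.

(b) Let $\la_1=s$. If the entries of $B_k,B_{k+1}$ have limits on the span of the patterns with all rows other than $k,k+1$ fixed, the limit module is a direct sum of modules $V_j$.
\end{lemma}

\begin{proof}
The numbers \eqref{w3} are finite and nonzero, which gives simplicity. For positive $q$, every unitary finite-dimensional $U_3$-module is a sum of modules $V_j$ \cite{IK}, and multiplicities can be computed at $q=1$. In particular, the character of $V_j$ is invariant under the interchange, and this persists at $\theta$.

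For (b), choose words $c_r$ whose images form a basis of $\bigoplus_j\operatorname{End}V_j$ at $\theta$. Any word acts on $\bigoplus V_j$ as $\sum f_rc_r$, with meromorphic coefficients which are regular at $\theta$. This identity holds for the $k$-th pair on $V_\la$ for positive $q$, and hence in the limit.
\end{proof}

A pair has {\it type} $N$ in a module if the restriction to it is a direct sum of the $V_j$ in Lemma \ref{limit}, with $V_s$ occurring. A module is {\it classical} if all its pairs have the same type $N<p$.

\section{Representations of $U'_q\so_3$}

\subsection{The Casimir element}
The spectral method of this section is that of \cite{ST}; see also \cite[Section 3]{W}. Let $X=X_1$, $Y=X_2$ and $Z=(q^{1/2}XY-q^{-1/2}YX)/(q-q^{-1})$. The relations say that this formula remains true under cyclic permutations of $X,Y,Z$. The element
$$\Om=qX^2+q^{-1}Y^2+qZ^2-q^{1/2}XYZ-2[2]$$
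is central in $U_3$, see \cite{BP}. We write $\Om_i$ for this element in the $i$-th pair.

\begin{lemma}\label{weights}
Let $H$ be a unitary representation of $U_3$, with weight spaces $H(x)$ for $X$. Then $\|X\|\leq2$ and $YH(x)\subset H(x+1)+H(x-1)$. If $x$ is extreme, then $\Om H(x)=0$. Otherwise write $Y=Y^++Y^-$ on $H(x)$ accordingly, and $w_\pm=(Y^\pm)^*Y^\pm$. Then on $H(x)$
\begin{equation}\label{casimir}
\{x\}\{x+1\}(w_+-1)=\Om=\{x\}\{x-1\}(w_--1).
\end{equation}
\end{lemma}

\begin{proof}
If $Xv=av$, then $X^2-[2]aX+a^2-4\sin^2\theta$ annihilates $Yv$. For $|a|>2$ this polynomial has no real zero, so $Yv=0$, and $R(2,1)$ gives $a=0$. Hence $\|X\|\leq2$. For $a=2\sin\theta x$ the zeros are $2\sin\theta(x\pm1)$.

For extreme $x$, let $w_+=w_-$ be half the compression of $Y^2$ to $H(x)$. In all cases, compressing $R(2,1)$ and $\Om$ to $H(x)$ gives
$$\{x+1\}(w_+-1)=\{x-1\}(w_--1),\qquad \Om=\sum_\pm q^{\pm x}\{x\pm1\}(w_\pm-1).$$
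The claims follow.
\end{proof}

In particular $\Om$ is self-adjoint. If $p<\infty$, let $C$ be the polynomial with $C(z(\al))=z(\al^{2p})$. Then $C(a)-C(b)$ is divisible by $a^2-[2]ab+b^2-4\sin^2\theta$, so $C(X_i)$ is central in $U_n$. Its value at the weight $x$ is $(-1)^p\{2px\}$. Thus $X_i$ has finite spectrum in an irreducible unitary representation of $U_n$. For any $p$, if $X_i$ has a weight $x$ in such a representation, the weight spaces for $x+\Z$ span it.

\subsection{Strings}

\begin{lemma}\label{string}
Let $\al_1,\dots,\al_d$ satisfy $\al_{k+1}=q^2\al_k$, and suppose that the value $z(q^{-1}\al_1)$ equals $z(q\al_k)$ for $k=d$ but not for $1\leq k<d$. Then $d\leq p$. Either $\al_1\al_d=1$, or $d=p$ and $\al_1^2\notin G$.
\end{lemma}

\begin{proof}
We have $z(q^{-1}\al_1)=z(q\al_k)$ if and only if $q^{2k}=1$ or $\al_1\al_k=1$. If $d=p$ and $\al_1^2\in G$, the latter holds for some $k\leq d$, hence for $k=d$.
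\end{proof}

In the first case we call the sequence {\it symmetric}.

Let $W$ be an irreducible unitary representation of $U_3$ in which $X$ has a weight vector $v$, but no extreme weight. By \eqref{casimir}, the vectors $(Y^\pm)^kv$ span $W$. The weights $x\pm k$ of the nonzero ones form the {\it string} of $X$. It ends at $x'$ in the direction $\pm$ exactly when $\Om+[2]+\{2x'\pm1\}=0$. So Lemma \ref{string} applies to finite strings, with $\al=q^{2x}$.

A symmetric string has the form $x_0-j,\dots,x_0+j$, with {\it center} $x_0\in\frac h2\Z$ and {\it spin} $j<p/2$. If $x_0\in h\Z$, we may take $x_0=0$, and $W=V_j$ by \eqref{casimir}. Otherwise $x_0$ is extreme and $j\in\hf+\Z$. For $r\in\hf+\Z$, the value of $[r]$ at $\pi-\theta$ is $(-1)^{r-1/2}[h/2+r]$. Hence twisting exchanges the two kinds of centers for half-integral spin. For integral spin it preserves $V_j$. In particular, having a symmetric string does not depend on which generator is diagonalized.

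\begin{lemma}\label{so3}
Let $W$ be an irreducible unitary representation of $U_3$.

(a) If $p=\infty$ and $\Om\neq0$, then $W$ has a symmetric string and no singular weight.

(b) If $p<\infty$, $q^p=-1$, and $X$ has a singular weight but no extreme one, then $W=V_j$ with $2j<p$ and $2j\equiv p$ mod $2$.
\end{lemma}

\begin{proof}
(a) The function $1+\Om/(\{2u\}+[2])$ is negative on an open subset of $\mathbb R/h\Z$, so \eqref{casimir} excludes infinite strings. Thus every point of the spectrum of $X$ lies on a symmetric string in some representation. The spectrum is therefore countable, and $X$ has an eigenvector in $W$. As $h$ is irrational, the weights of a symmetric string are not singular.

(b) We may take the weights in $p/2+\Z$. The string lies between two consecutive extreme numbers of this set, so it is shorter than $p$ and symmetric. Its center lies in $\hf\Z\cap\frac h2\Z=\frac p2\Z$. Odd multiples of $p/2$ would be extreme weights, so the center lies in $p\Z\subset h\Z$.
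\end{proof}

\section{Toric representations}

\subsection{The image in the quantum torus}
Let $\A_k$ be the universal C$^*$-algebra of the unitaries $u_1,\dots,u_k$ of the introduction. Let $\sigma$ be the automorphism $u_j\mapsto u_j^{-1}$, with fixed algebra $\A_k^\sigma$. The next lemma is essentially known, see \cite{BEEK}, \cite{BP}, \cite{FG}.

\begin{lemma}\label{sphere}
The image of $U_3$ is dense in $\A_2^\sigma$, and $\Om$ maps to $0$. Every unitary representation of $U_3$ with $\Om=0$ extends to $\A_2^\sigma$.
\end{lemma}

\begin{proof}
Let $e_{a,b}=q^{-ab/2}(u_1^au_2^b+u_1^{-a}u_2^{-b})$. Then $X,Y,Z,\Om$ map to $e_{1,0},e_{0,1},e_{1,1},0$. The algebra $U_3/(\Om)$ is spanned by the monomials $X^aY^b$, $X^aZ^c$, $Y^bZ^c$. For the norm whose unit ball has the vertices $\pm(1,0),\pm(0,1),\pm(1,1)$, their images have the leading terms $e_{a,-b}$, $e_{a+c,c}$, $e_{c,b+c}$. Hence $U_3/(\Om)$ is isomorphic to the span of the $e_{a,b}$.

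If $(a,b)$ is primitive, $e_{a,b}$ is one of two self-adjoint elements satisfying the relations of $X$ and $Y$. So its image in a unitary representation has norm at most $2$. The other $e_{a,b}$ are Chebyshev polynomials in these, and obey the same bound. The representation therefore extends to the elements of $\A_2^\sigma$ with rapidly decreasing coefficients. This algebra is closed under holomorphic functional calculus, so the extension is contractive for the C$^*$-norm.
\end{proof}

\begin{proposition}\label{torus}
The image of $U_n$ is dense in $\A^\sigma_{n-1}$. Thus the irreducible toric representations arise from the irreducible representations $\pi$ of $\A_{n-1}$, taken up to $\pi\mapsto\pi\sigma$. If $\pi\not\cong\pi\sigma$, the restriction is irreducible. Otherwise it has two inequivalent irreducible summands.
\end{proposition}

If $q$ has order $\ell$, every such $\pi$ has dimension $\ell^{\lfloor(n-1)/2\rfloor}$ and is determined by its central character.

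\begin{proof}
Suppose the closure $R$ of the image contains $\A_k^\sigma$, $k\geq2$. Let
$$J=\{c\in\A_k:\ cu_{k+1}+\sigma(c)u_{k+1}^{-1}\in R\}.$$
This is a left $\A_k^\sigma$-module containing $1$. It is stable under right multiplication by $X_{k-1}$ and by $q^{-1}u_k+qu_k^{-1}$. Hence it contains $u_k^{\pm1}$, and then all four elements $u_{k-1}^{\pm1}u_k^{\pm1}$.

Put $t=q^{-1/2}u_{k-1}u_k$, $s_1=u_k-u_k^{-1}$ and $s_2=t-t^{-1}$. As $q^4\neq1$, the unitaries $u_k^2$ and $t^2$ have no common fixed vector in any representation. So $g=s_1^*s_1+s_2^*s_2$ is invertible. If $\sigma(c)=-c$, then $c=\sum_i(cg^{-1}s_i^*)s_i\in J$. Thus $J=\A_k$, and multiplication by $X_{k+1}$ gives $R\supset\A_{k+1}^\sigma$. The rest is Clifford theory.
\end{proof}

\subsection{A criterion}

\begin{proposition}\label{criterion}
Let $H$ be a unitary representation of $U_n$ with $\Om_1=0$. If $p=3$ and $n\geq5$, assume also that $H$ is irreducible and that $X_1$ or $X_2$ has no singular weight. Then $H$ is toric.
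\end{proposition}

By the case $n=4$, if one $\Om_i$ vanishes in a unitary representation, then all do.

\begin{proof}
By Lemma \ref{sphere} we can form the induced Hilbert space $K=\A_2\otimes_{\A_2^\sigma}H$. It carries $u=u_1$, $v=u_2$ and an involution $\sigma$ with fixed space $H$. The $X_j$, $j\geq4$, act on $K$ and commute with $u,v,\sigma$. For bounded operators $T$ on $K$ put
$$\rho T=uTu^{-1},\qquad \tau T=vTv^{-1},\qquad \rho'T=uTu,\qquad \tau'T=vTv.$$
Then $\rho\tau'=q^2\tau'\rho$ and $\rho'\tau=q^2\tau\rho'$, and all other pairs commute. Eigenvectors with different eigenvalues are independent, so we obtain:

\smallskip
$(*)$ If $T$ is fixed by one member of $\{\rho,\tau'\}$ or of $\{\rho',\tau\}$, and is annihilated by a nonzero polynomial of degree $<p$ in the other member, then $T=0$.
\smallskip

Right multiplication by $\sigma$ exchanges $\rho$ with $\rho'$, and $\tau$ with $\tau'$.

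{\it Step 1. We extend $X_3$ to $K$.} Let $S$ be $2X_3$ on $H$ and $0$ on $H^\perp$. Put $D=z(\tau)-[2]$ and $D'=z(\tau')-[2]$. The relations $[X_1,X_3]=0$ and $R(2,3)$ become
$$(\rho-1)(\rho'-1)S=0,\qquad DD'S=0.$$
Choose a polynomial $g$ with $g(q^{\pm2})=0$ and $g(1)=-1/[2]$. Then $\tilde X=g(\rho)D'S$ satisfies
$$D\tilde X=0,\qquad (\rho'-1)(\tilde X-S)=0.$$
By $(*)$ these equations have only one solution. Hence $\tilde X$ is self-adjoint and commutes with $u$ and $\sigma$. It commutes with $X_j$ for $j\geq5$ by its definition.

The operator $T=S-\tilde X-\tilde X\sigma$ is fixed by $\rho'$. As $T\sigma=T$, it is also fixed by $\rho$. Moreover $DD'T=0$. Applying $(*)$ to $D'T$ and then to $T$ gives $T=0$. So $\tilde X$ extends $X_3$, and we call it $X_3$.

{\it Step 2. The relations hold on $K$.} The equation $DX_3=0$ implies $R(2,3)$, and gives $X_3=F+F^*$ with $\tau F=qF$. Let $T$ be the difference of the two sides of a remaining relation. It vanishes on $H$, so $T\sigma=-T$. Hence any equation for $T$ in $\rho,\tau$ also holds with $\rho',\tau'$.

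For $R(3,2)$, the terms in $F^2$ and $F^{*2}$ cancel. So $\tau T=T$ and $(z(\rho)-[2])T=0$. For $R(4,3)$ we have $\rho T=T$ and $DT=0$. In both cases $T=0$ by $(*)$. For $R(3,4)$ we have $\rho T=T$ and $(\tau-1)(\tau-q^2)(\tau-q^{-2})T=0$, so $T=0$ if $p>3$. If $p=3$, we get $u^2T=T=v^6T$. Then $T\neq0$ would force $C(X_1)=C(X_2)=2$, so both generators would have singular weights.

{\it Step 3. We construct the $u_j$.} Suppose $u_1,\dots,u_k$ are constructed, $k\geq2$, with $u_i$ commuting with $X_j$ for $j\geq i+2$. Decompose $R(k,k+1)$ into eigenvectors for conjugation by $u_{k-1}$. The component with eigenvalue $q^2$ is
$$u_k^2X_{k+1}-[2]u_kX_{k+1}u_k+X_{k+1}u_k^2=0.$$
Hence $X_{k+1}=F+F^*$ with $u_kF=qFu_k$, where $F$ is a linear combination of $X_{k+1}$ and $u_kX_{k+1}u_k^{-1}$. The component of $R(k+1,k)$ with eigenvalue $q$ gives
$$(1-q^{-2})FF^*+(1-q^2)F^*F=2-q^2-q^{-2}.$$
Its real and imaginary parts show that $F$ is unitary. Put $u_{k+1}=F$.
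\end{proof}

\section{Highest weights}

\subsection{Passing from $n$ to $n-2$}\label{labels}
In this subsection the last pair has type $N$. We denote by $e$ and $f$ the eigenprojections of $B_{n-1}$ and $B_{n-2}$ for $[s]$. The next lemma takes the place of the Verma modules of \cite{W}.

\begin{lemma}\label{reduce}
If $ev=v$, then $eU_nv=U_{n-2}v$. If this space is finite-dimensional, so is $U_nv$.
\end{lemma}

\begin{proof}
We first show by induction on $k$ that
\begin{equation}\label{bimod}
U_kB_kU_k=B_kU_k+U_{k-1}B_{k-1}B_kU_k .
\end{equation}
The right side has to be stable under left multiplication by $B_{k-1}$. By the case $k-1$, it suffices that it contains $B_{k-1}^2B_k$ and $B_{k-1}B_{k-2}B_{k-1}B_k$. This follows from $R(k-1,k)$ and $R(k-1,k-2)$, as $[2]\neq0$. Iteration gives $U_kB_kU_k=\sum_iB_iB_{i+1}\cdots B_kU_k$.

Let $n\geq4$, the case $n=3$ being clear. Write $B_{n-2}=B^++B^-$ according to the weights of $B_{n-1}$, and put $D=B_{n-3}$. Define $K_0=U_{n-2}v$ and $K_{k+1}=U_{n-2}B^-K_k$, so that $K_k$ has weight $s-k$. We show $B^+K_{k+1}\subset K_k$ by induction. By \eqref{bimod}, it is enough that $B^+B^-$ and $B^+DB^-$ preserve $K_k$.

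On the weight $x$ of $V_j$, the operator $(B^-)^i(B^+)^i$ is nonzero exactly when $j\geq x+i$. So, on each weight space, $B^+B^-$ is a linear combination of these operators, and they preserve $K_k$ by induction. With $E=B^+B^-+B^-B^+$, the relation $R(n-2,n-3)$ gives
$$[2](B^+DB^-+B^-DB^+)=ED+DE-D,$$
which settles $B^+DB^-$. Hence $U_nv=\bigoplus_{k\leq N}K_k$, and $\dim K_{k+1}\leq(n-2)\dim K_k$.
\end{proof}

Thus, if $H$ is irreducible, $eH$ is an irreducible $U_{n-2}$-module. If $eH$ is finite-dimensional, it determines $H$. Indeed, a nonzero vector in the graph of an isomorphism $eH\cong eH'$ generates a proper submodule of $H\oplus H'$.

We define the {\it label} of an irreducible classical module recursively as $\la=(s,\la')$, where $\la'$ is the label of $eH$. For $n=3$ it is $(s)$, and for $n=2$ it is the weight of $B_1$. The label is a dominant integral weight. The module is finite-dimensional and determined by its label. We write $L_\la$ for the unitary module with label $\la$, if it exists.

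Multiplication by $(-1)^{s-x}$ on the weights $x$ of $B_i$ changes the signs of $B_{i-1}$ and $B_{i+1}$. Hence the only effect of sign changes on labels is to change the sign of $\la_{n/2}$ for even $n$.

The following argument is modeled on Jones' basic construction \cite{J}.

\begin{lemma}\label{jones}
Let $H$ be irreducible and unitary, $n\geq4$.

(a) We have $eH\cong fH$ as $U_{n-3}$-modules. In particular, if $H=L_{(s,\la')}$ and the restriction of $L_{\la'}$ to $U_{n-3}$ contains $L_\kappa$, then the restriction of $H$ to $U_{n-1}$ contains $L_{(s,\kappa)}$.

(b) The $U_{n-2}$-module $eH$ embeds into the part of $H$ formed by the $U_{n-1}$-constituents on which $f\neq0$.
\end{lemma}

\begin{proof}
An eigenvector of a tridiagonal matrix with nonzero off-diagonal entries has a nonzero first coordinate. Applied to $V_s$, this gives $efe=te$ and $fef=tf$ with $t>0$, which proves (a). The projection $P$ onto the part in (b) commutes with $U_{n-2}$, and $fPe=fe\neq0$.
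\end{proof}

\subsection{Singular weights}

\begin{proposition}\label{singular}
Let $H$ be an irreducible unitary representation of $U_n$, $n\geq3$, in which some generator has a singular weight. Then either $H$ is toric, or all generators have singular weights and $H$ or a twist of $H$ is classical. In particular, $H$ is toric if an extreme weight occurs.
\end{proposition}

\begin{proof}
If $p=\infty$, use Lemma \ref{so3}(a) and Proposition \ref{criterion}. Otherwise we may assume $q^p=-1$, after a twist.

Suppose some $X_i$ has singular weights but no extreme one. By Lemma \ref{so3}(b), the pairs containing it have type $N<p$, and its neighbors have the same spectrum. Repeating this, we see that $H$ is classical. So assume that every generator with singular weights has an extreme weight.

If only one generator of some pair has singular weights, all constituents for this pair have an extreme weight, by Lemma \ref{so3}(b). Then all $\Om_i$ vanish. By Proposition \ref{criterion}, applied at the last pair, $H$ is therefore toric unless both $X_{n-2}$ and $X_{n-1}$ have singular weights.

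In that case, a constituent for the last pair with an extreme weight is toric, with $u_{n-2}^{2p}=u_{n-1}^{2p}=1$. These relations have one irreducible representation $\C^{2p}$. Its even and odd parts are $V_{p/2}$ and $V_{p/2-1}$, by \eqref{w3}. So the last pair has type $p$, which finishes the case $n=3$.

For $n\geq4$, Lemma \ref{jones}(b) and induction show that $eH$ is toric. So it lies in a finite-dimensional representation $K$ of unitaries $u'_1,\dots,u'_{n-3}$. On $K\otimes\C^{2p}$, put $u_j=u_j'\otimes1$ for $j<n-3$ and $u_{n-3}=\pm u'_{n-3}\otimes u_{n-1}^{-1}$. This is a toric representation whose last pair has type $p$. For the appropriate sign, the range of $e$ is $K$. By Lemma \ref{reduce}, it contains $H$.
\end{proof}

\section{Representations of $U'_q\so_n$, $n\geq4$}

\subsection{Unfolding}
Suppose $X_k$ is diagonalizable on a unitary representation $H$, without singular weights. Fix a weight $x$ and form the external orthogonal sum $\tilde H=\bigoplus_{m\in\Z}H(x+m)$. Let $X_{k\pm1}$ act through their components which shift $m$ by $\pm1$, and let the other generators act on each summand. The defining relations have degree at most two in $X_{k\pm1}$, and $[y-2],[y],[y+2]$ are distinct for non-singular $y$. So each homogeneous component of a relation holds separately, and $\tilde H$ is a unitary representation. We call it the {\it unfolding} along $X_k$. A homogeneous vector generates a graded submodule, and summation maps this submodule homomorphically to $H$.

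\subsection{The case $n=4$}
The splitting of $B_2$ used below reflects $\so_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$; compare \cite{HKP}.

\begin{proposition}\label{so4}
Let $H$ be an irreducible unitary representation of $U_4$ which is not toric and has no singular weights.

(a) $H$ is spanned by joint weight spaces $H(x,y)$ of $X_1,X_3$, and for each of them $q^{2(x-y)}$ or $q^{2(x+y)}$ lies in $G$.

(b) Suppose the restriction to one pair has a summand with a symmetric string. Then all constituents for both pairs have symmetric strings, with the same center mod $h$. For both pairs, their spins fill the same interval $j_0,j_0+1,\dots,j_1$.
\end{proposition}

\begin{proof}
Both $\Om_1$ and $\Om_2$ are nonzero, so $X_1$ and $X_3$ are diagonalizable by Section 2.

{\it Step 1. A quadratic polynomial.} For $\ep,\delta=\pm1$, let $Y_{\ep\delta}$ be the component of $X_2$ from $H(x,y)$ to $H(x+\ep,y+\delta)$. On $H(x,y)$ put
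$$w_{\ep\delta}=Y_{\ep\delta}^*Y_{\ep\delta},\quad E_{\ep\delta}=\{x+\ep\}\{y+\delta\}Y_{\ep\delta},\quad z_{\ep\delta}=-\ep\delta\{\ep x+\delta y+1\}.$$
Then $z_{\ep\delta}-z_{\ep,-\delta}=-\ep\delta\{x+\ep\}\{y\}$ and $z_{\ep\delta}-z_{-\ep,\delta}=-\ep\delta\{x\}\{y+\delta\}$ are nonzero, and
$$W_{\ep\delta}:=E_{-\ep,-\delta}E_{\ep\delta}=(z_{\ep\delta}-z_{\ep,-\delta})(z_{\ep\delta}-z_{-\ep,\delta})\,w_{\ep\delta}.$$
Consider the equality of the outer terms in \eqref{casimir}, for $X_1$ and for $X_3$. Its off-diagonal components say that $E_{++}$ and $E_{--}$ commute with $E_{+-}$ and $E_{-+}$. Its diagonal components are
\begin{equation}\label{diag}
\sum_{\ep,\delta}\ep\{x+\ep\}(w_{\ep\delta}-\hf)=0=\sum_{\ep,\delta}\delta\{y+\delta\}(w_{\ep\delta}-\hf).
\end{equation}

The difference quotient of $W_{\ep\delta}-z_{\ep\delta}^2$ between $z_{\ep+}$ and $z_{\ep-}$ is
$$\sum_\delta\big((z_{\ep\delta}-z_{-\ep,\delta})w_{\ep\delta}-z_{\ep\delta}\big).$$
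By \eqref{diag} it has the same value $b$ for both $\ep$. Likewise, the quotients between $z_{+\delta}$ and $z_{-\delta}$ have a common value $b'$. Summing differences around the four points gives $b=b'$, since
$$z_{++}+z_{--}-z_{+-}-z_{-+}=-[2]\{x\}\{y\}\neq0.$$
So $W_{\ep\delta}=Q(z_{\ep\delta})$ for a unique monic quadratic polynomial $Q$, whose coefficients are self-adjoint operators on $H(x,y)$. It does not change under $x\mapsto h-x$ or $y\mapsto h-y$.

The map $E_{\ep\delta}$ intertwines the values of the polynomials for its source and target at $z_{\ep\delta}$. By the commutation relations it does so at $z_{\ep,-\delta}$ as well. Hence it intertwines their coefficients. The spectral projections of the coefficients thus commute with $U_4$, and $Q$ is a real polynomial independent of $(x,y)$.

{\it Step 2. Two strings.} Use the coordinates $\al=q^{x-y}$ and $\beta=-q^{x+y}$. Each $E_{\ep\delta}$ multiplies one of them by $q^{\pm2}$. The step from $\al$ to $q^{\pm2}\al$ is zero if and only if $Q(z(q^{\pm1}\al))=0$, and similarly for $\beta$. Unfold along $X_1$ and $X_3$. A homogeneous vector then generates a module $\tilde H$ with a basis indexed by $S_1\times S_2$, where $S_1$ and $S_2$ are the maximal strings of values of $\al$ and $\beta$ joined by nonzero steps. Its image in $H$ is dense. For a step from $\al$ to $q^2\al$ in $S_1$, and for $\beta\in S_2$, we have with $\zeta=z(q\al)$
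\begin{equation}\label{two}
0<w_{+-}=\frac{Q(\zeta)}{(z(\al)-z(\beta))(z(q^2\al)-z(\beta))}=\frac{Q(\zeta)}{(\zeta-z(q\beta))(\zeta-z(q^{-1}\beta))}.
\end{equation}
The two strings play symmetric roles. As there are no singular weights, $\al\notin\beta^{\pm1}G$. So no zero of $Q$ can end both strings.

{\it Step 3. One string is symmetric.} Suppose not. Call a string long if it is infinite or has length $p$. By Lemma \ref{string}, a string which is not long ends at two different zeros of $Q$, and then the other one is infinite. So we may assume that $S_1$ is long.

By \eqref{two}, the interval between two consecutive values of $z(S_1)$ contains all or none of $z(S_2)$. Hence, if one value of $z(S_1)$ lies between two values of $z(S_2)$, no step of $S_1$ passes over a value of $z(S_2)$. Thus the convex hull of one of these two sets misses the other set. In both cases $S_2$ lies in two arcs of the circle which miss $S_1$. Since $S_1$ is dense or a full coset of $G$, each arc contains at most one point of any coset. So $S_2$ has length $1$ or $2$, and it ends at the two zeros of $Q$.

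If the length is $1$, then $w_{+-}=w_{-+}=1$ and $w_{++}=w_{--}=0$ everywhere. So $\Om_1=0$, a contradiction. If $S_2=\{q^{-1}\gamma,q\gamma\}$, the zeros of $Q$ are $z(q^{\pm2}\gamma)$. By \eqref{two}, the three numbers $z(q^{-2}\gamma),z(\gamma),z(q^2\gamma)$ lie on the same side of every $\zeta\in z(qS_1)$. So three distinct points of a coset lie in two arcs missing $qS_1$, again a contradiction. This proves (a).

{\it Step 4. Proof of (b).} Let $S_2$ be symmetric, and let $W$ be the given summand, say for the first pair. Grade $\tilde H$ by $x$. The maps $Y^\pm$ between adjacent components are bidiagonal with nonzero entries, so they have maximal rank. If $S_1$ were infinite, $Y^+$ or $Y^-$ would map onto every component. This is impossible, as both are nilpotent on the quotient $W$.

So $S_1$ is finite, and both its ends are at the zero not used by $S_2$. As the string of $W$ is symmetric, $\al^2=q^{4x}\beta^{-2}\in G$. By Lemma \ref{string}, $S_1$ is symmetric. The center $(x_0,y_0)$ of $\tilde H$ therefore satisfies $x_0\in\frac h2\Z$ and $y_0\in x_0+h\Z$.

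Let $d_1,d_2$ be the lengths of $S_1,S_2$. By maximality of rank, the strings of $X_1$ in $\tilde H$ have their upper ends at $x_0+j$ and their lower ends at $x_0-j$, where $j$ runs from $|d_1-d_2|/2$ to $(d_1+d_2)/2-1$. The condition for an end is invariant under reflection in $x_0$, so each string has center $x_0$. The same argument applies to $X_3$.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{dichotomy}
Let $n\geq5$. If an irreducible unitary representation $H$ of $U_n$ is not toric, then $H$ or a twist of $H$ is classical.
\end{proposition}

\begin{proof}
By Propositions \ref{singular} and \ref{criterion}, we may assume that there are no singular weights and that all $\Om_i\neq0$. We first find a symmetric string. For $p=\infty$ this is Lemma \ref{so3}(a), so let $p<\infty$.

{\it The strings of $X_4$ for the third pair are finite.} Unfold along $X_4$. This does not change the spectra of $X_1$ and $X_2$. Propositions \ref{singular} and \ref{so4}(a), applied to the $U_4$-constituents, give $(C(X_3)-C(X_1))\Om_1=0$ on $\tilde H$. Take a nonzero homogeneous vector in the range of $\Om_1$. On the graded module which it generates, the central element $C(X_3)$ is a scalar. Its components of degree $\pm2p$ give $(X_3^\pm)^{2p}=0$. This module has dense image in $H$, which proves the claim.

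Now let $W$ be a constituent for the third pair on which $\Om_3=c\neq0$.

{\it The string of $X_3$ in $W$ is finite.} Otherwise, unfold along $X_3$. On the eigenspace $\Om_3=c$ of $\tilde H$, one of $X_4^\pm$ is not nilpotent, so $X_4$ has infinite spectrum there. Choose a spectral value $2\sin\theta x$ with $x$ non-singular and $c+\{x+m\}\{x+m+1\}\neq0$ for all $m\in\Z$; this excludes only finitely many values. Some irreducible unitary representation of $U_n$ has a vector with $\Om_3=c$ and weight $x$ for $X_4$. It is not toric, so it has no singular weights by Proposition \ref{singular}. But the string through $x$ is infinite, contrary to the previous claim.

So both strings of $W$ are finite. If they were not symmetric, the eigenvalues of each generator would have $p$ distinct squares, by Lemma \ref{string}. But $X_4$ is tridiagonal with zero diagonal in the eigenbasis of $X_3$, so its spectrum is invariant under a change of sign. Hence $W$ has a symmetric string.

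There are only countably many modules with symmetric strings. So, after a twist, some pair has a summand $V_{j'}$ with $2j'<p$. Choose $j_*\in j'+\mathbb N$ such that no unitary string has center $0$ and spin $j_*$. This is possible for $p=\infty$ too, because $[j]/\{j-1\}$ has the sign of $\sin(2j-1)\theta+\sin\theta$, which is negative infinitely often.

Let $\Pi_i$ project onto the sum of the summands $V_j$ for the $i$-th pair with $j\in j'+\Z$, $j<j_*$ and $2j<p$. These have $\Om_i\neq0$, as their weights are not singular, so they do not occur in toric $U_4$-constituents. By Proposition \ref{so4}(b), $\Pi_i=\Pi_{i+1}$ for all $i$. This projection commutes with all generators, so it equals $1$.
\end{proof}

\section{Unitary highest weights}

Fix $N=2s<p$. For even $N$, the letter $h$ has the meaning given in (U3).

\subsection{Dual coordinates}
For a row $\mu$ of level $k$ with entries in $s+\Z$ and $|\mu_1|\leq s$, put
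$$a_j(\mu)=\#\{i:|\mu_i|>s-j\},\qquad m_j=\frac{N+k}2-j-a_j(\mu),\qquad1\leq j\leq\lfloor N/2\rfloor.$$
We call the $m_j$ the {\it holes} of $\mu$. Together with the $|l_{i,k}|$ they fill the non-negative part of $\frac{N+k}2-1,\frac{N+k}2-2,\dots$, where $0$ is omitted for odd $N$. Each hole changes by $\pm\hf$ from one row of a pattern to the next. The holes are the $\rho$-shifted weights of $\so_N$ which correspond to $\mu$ under the spin duality of \cite{W12}, \cite{W20}; we do not use that duality.

Consider an entry of $B_k$ which is not identically zero. If it moves a hole between $u-\hf$ and $u+\hf$, then $u>0$, and $u$ is a hole of both rows $k\pm1$. If it moves no hole, put $u=0$. Let $m_i$ and $m_i^\pm$ be the holes of the rows $k$ and $k\pm1$.

\begin{lemma}
The square of this entry is
\begin{equation}\label{holes}
w=c(u)\prod_{i:\ m_i^+=m_i^-\neq u}\frac{[2m_i-m_i^+]^2-[u]^2}{[m_i^+]^2-[u]^2}.
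\end{equation}
For even $N$, $c(\hf)=\hf$ and $c(u)=1$ otherwise. For odd $N$, $c(0)=[\hf]^2$ and $c(u)=[u-\hf][u+\hf]/[u]^2$ otherwise.
\end{lemma}

\begin{proof}
Let $F_k(t)=\prod_r[t-r]$, with $r$ running from $1-\frac{N+k}2$ to $\frac{N+k}2-1$. Then
$$P_k(t)\prod_i([m_i]^2-[t]^2)=\pm[t]^{\ep_k}F_k(t),$$
where $\ep_k$ is $1$ if $N,k$ are both even, $-1$ if both are odd, and $0$ otherwise. Substitute this into \eqref{GT}, with a variable $t$ in place of $u$. The $F_k$ cancel, as $F_{k+1}(t)F_{k-1}(t)=F_k(t-\hf)F_k(t+\hf)$. Moreover
$$\prod_\pm([m]^2-[t\pm\hf]^2)=\prod_\pm([m\pm\hf]^2-[t]^2).$$
So a hole which does not move contributes $1$ if $m_i^+\neq m_i^-$, and the stated factor otherwise. For $u>0$, what remains is, up to sign,
$$\lim_{t\to u}\frac{[t]^{2\ep_{k+1}}\,([u+1]^2-[t]^2)([u-1]^2-[t]^2)}{([t-\hf][t+\hf])^{\ep_k}\,d_k(t)}=\pm c(u).$$
For an off-diagonal entry with $u=0$, we have $N$ odd and $k$ even, and what remains is $\pm\{\hf\}^{-2}=\pm[\hf]^2$. The square of a diagonal entry is the value at $t=0$ of $P_{k+1}(t)P_{k-1}(t)/(P_k(t-\hf)P_k(t+\hf))$. Here $\pm[\hf]^2$ remains for odd $N$. For even $N$, the factor $[t]^2$ cancels against the hole with $m_i^\pm=0$. All signs are fixed by positivity at $q=1$.
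\end{proof}

Factor \eqref{holes} into $q$-numbers. The arguments in the denominator are holes, or sums or differences of two holes, common to the rows $k\pm1$. For $u>0$, those in the numerator are formed in the same way from row $k$ of one of the two patterns. For $u=0$, $w$ is the square of a real number. For even $N$, $w$ is invariant under $\theta\mapsto\pi-\theta$.

\subsection{Specialization}
For $N\geq3$ we define the {\it height} of a row by $\hgt\mu=m_1$ if $N=3$, or if $N$ is odd and $\theta=\theta_N$. In all other cases $\hgt\mu=m_1+m_2$. Put $\delta=\hf$ and $\delta=1$ respectively. Heights lie in $\delta\Z$ and change by at most $\delta$ from one row to the next.

The rows below $\la$ satisfy $a_j(\mu)\geq\max(0,a_j-n+k)$, with equality for the pattern $\la_{i,k}=|\la_{i+n-k}|$, missing coordinates being read as $0$ or $\hf$. Hence the maxima over all patterns of $V_\la$ are
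\begin{equation}\label{max}
\max m_1=\frac{N+n-a_1}2-1,\qquad \max(m_1+m_2)=n+N-3-a_2.
\end{equation}
Let $M(\la)$ be the maximal height. The {\it highest pattern} consists of the truncations $(\la_1,\dots,\la_{\lfloor k/2\rfloor})$, for which $a_j(\mu)=\min(a_j,\lfloor k/2\rfloor)$. Its heights are at most the larger of $\hgt\la$ and the height of row $1$.

Put $h_0=(N+2)/2$ if $N\geq5$ is odd and $\theta=\theta_N$; then $p=N+2$. In the other cases put $h_0=h$ if $N\geq3$ and $h\in\delta\Z$, and $h_0=\infty$ otherwise. If $h_0$ is finite, $[h_0]=0$. A row is {\it admissible} if $h_0=\infty$ or its height is less than $h_0$. A pattern is admissible if all its rows are. Rows of level at most $2$ are admissible, and so are truncations of admissible rows.

The following restriction to an alcove follows the method of \cite{W88}.

\begin{lemma}\label{special}
Let $\la$ be admissible. If $h_0=\infty$, assume that the entries of $V_\la$ are finite at $\theta$, and nonzero for $u>0$. Then the entries between admissible patterns define a simple classical module $\bar V_\la$ with label $\la$. Its restriction to $U_{n-1}$ is the sum of the $\bar V_\mu$ over the admissible rows $\mu$ of level $n-1$ below $\la$. It is unitarizable if and only if $w\geq0$ for all these entries, and then $L_\la=\bar V_\la$.
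\end{lemma}

\begin{proof}
Let $h_0<\infty$. The $q$-numbers formed from an admissible row are nonzero. Indeed, their arguments have absolute value in $(0,h)$ if $h_0=h$. Otherwise they are integers at most $N$ or half-integers at most $N/2$ in absolute value. So an entry of $B_k$ is finite if one of the rows $k\pm1$ is admissible. It is nonzero if $u>0$ and both patterns are admissible.

Suppose an entry joins an admissible pattern to a non-admissible one. In the latter, row $k$ has height $h_0$, and the holes defining its height exceed those of both adjacent rows by $\hf$. So \eqref{holes} contains the factor $[h_0]$, and the entry vanishes. If we apply a relation in $B_k,B_{k+1}$ to an admissible pattern, the rows $k-1$ and $k+2$ stay admissible, so only finite entries occur. The same is true for the commutation relations. Hence $\bar V_\la$ is a module, as it clearly is for $h_0=\infty$. It is classical by Lemma \ref{limit}(b).

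We prove that it is simple with label $\la$ by induction on $n$, for all admissible rows with $\la_1\leq s$. The $\bar V_\mu$ are simple and pairwise non-isomorphic, so it suffices to join each $\mu$ to the truncation of $\la$ by nonzero entries. Raising a coordinate with $0\leq\mu_i<\la_i$ does not increase the height. Over the highest pattern of $\mu$, this step is an entry with $u>0$. There remain the rows $(\la_1,\dots,\la_{r-1},y)$ with $y<0$, for $n=2r+1$. For all $|y|\leq\la_r$, the height of such a row is at most that of $\la$ or of a row of level $2$. Over the row $(\la_1,\dots,\la_{r-1})$, formula \eqref{GT} reduces to \eqref{w3} for $V_{\la_r}$, which is nonzero. So $\bar V_\la$ is simple.

The highest pattern shows that $B_1$, and hence $B_{n-1}$, has the eigenvalue $[\la_1]$. As at $q=1$, this eigenvalue of $B_{n-1}$ only occurs on patterns whose row $n-2$ is $\la'=(\la_2,\la_3,\dots)$. So the label is $\la$.

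If all $w\geq0$, the matrices are real and symmetric. Conversely, restrictions are multiplicity free, so the patterns are orthogonal for any invariant inner product. Each off-diagonal $w$ is then a product of two conjugate numbers.
\end{proof}

If $n-a_1\leq3$, then $m_1\leq(N+1)/2$ by \eqref{max}. So the hypothesis of Lemma \ref{special} holds and all patterns are admissible. This covers $n\leq4$ and (U5).

\subsection{Restrictions on $q$}
For $V_{(s,y)}$, the entry of $B_3$ between the rows $(u-1)$ and $(u)$, over the row $(x)$, has the square
\begin{equation}\label{w4}
w=\frac{([s+1]^2-[u]^2)([u]^2-[y]^2)([u]^2-[x]^2)}{[u]^2[2u-1][2u+1]},\qquad |x|,|y|<u\leq s.
\end{equation}

\begin{lemma}\label{window}
Let $N\geq3$, with $\theta<\pi/2$ if $N$ is even. Let $y\in\{0,\hf\}$ be congruent to $s$.

(a) Suppose $L_{(s,y)}$ exists. If $N=3$, then $h>3/2$. If $N\geq4$, then $h>N-1$, or $N$ is odd and $\theta\in I_N$.

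(b) Let $N\geq5$ be odd and $\theta\in I_N$. Then $w>0$ for all off-diagonal entries between patterns whose rows all have the form $(s,\dots,s,*)$. However, $L_{(s-1,1/2)}$ does not exist.
\end{lemma}

\begin{proof}
(a) All numbers \eqref{w3} with $j\leq s$ and all numbers \eqref{w4} are positive. For $u=j-\hf$ and $u=j-\frac32$, the former are
$$\frac{[j]}{\{j-1\}}\qquad\text{and}\qquad\frac{[2][2j-1]}{\{j-2\}\{j-1\}}.$$
For odd $N$, the case $j=3/2$ gives $h>3/2$.

Let $N$ be even or $h\geq3$, and suppose $h\leq N-1$. Take $j\leq s$ with $2j-3<h\leq2j-1$. Then $[2]>0$, $\{j-2\}>0$ and $[2j-1]\leq0$. So $\{j-1\}<0$, and then $[j]<0$. This gives $j>h>2j-3$, hence $h<j\leq5/2$. That is impossible both for $h\geq3$ and for integral $j$.

It remains to treat odd $N\geq5$ with $3/2<h<3$. Write $\theta=\pi/2+\varphi$, so $|\varphi|<\pi/6$. Then $[m]$ has the sign of $(-1)^{m/2}\sin m\varphi$ for even $m$, and of $(-1)^{(m-1)/2}\cos m\varphi$ for odd $m$. Comparing $x=u-1$ with $x=u-2$ in \eqref{w4} gives
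$$\sin((2u-1)|\varphi|)\cos((2u-2)\varphi)>0,\qquad 5/2\leq u\leq s.$$
This would fail for the first $u$ with $(2u-2)|\varphi|\geq\pi/2$. So $(N-2)|\varphi|<\pi/2$, and $(N+1)|\varphi|<\pi$. Hence $[2u-1][2u+1]<0$ in \eqref{w4}. Taking $x=y$ and $u=s,s-1$, we get $[N+1]<0$ and $[2][N]<0$. These say $\eta\varphi>0$ and $\cos N\varphi>0$, so $\theta\in I_N$.

(b) For $1\leq m\leq N+1$, the sign of $[m]$ is now $(-1)^{m/2}\eta$ or $(-1)^{(m-1)/2}$. For integers $0\leq u<l\leq s+\hf$, both $[l]^2-[u]^2$ and
$$\{u-\hf\}\{u+\hf\}=2\big((-1)^u\cos2u\varphi-\sin\varphi\big)$$
have the sign $(-1)^u$. So \eqref{w3} is positive. For half-integers $0<x<u$ with $u+x\leq N+1$, the sign of $[u]^2-[x]^2$ is $\eta(-1)^{u-1/2}$, which is $-1$ for $u=s+1$. So \eqref{w4} is positive for all $x,y$. For $k=4$ and rows $(l-\hf)$, $(s,u\pm\hf)$, $(s,l'-\hf)$, formula \eqref{GT} gives
$$w=\frac{([l]^2-[u]^2)([l']^2-[u]^2)}{\{u-\hf\}\{u+\hf\}([s+\hf]^2-[u]^2)}>0.$$
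Deleting a leading $s$ and lowering the level by $2$ preserves the holes. So larger $k$ reduce to these cases. Finally, the entry of $V_{(s-1,1/2)}$ with $u=s-1$ and $x=\hf$ has $w$ of the sign of $[N-3]$, which is negative.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{exist}
For $n\geq5$, $L_\la$ exists if and only if $\la$ is allowed at $\theta$.
\end{proposition}

\begin{proof}
Let $\la$ be allowed. In case (U1), \eqref{holes} gives $w\in\{1,\hf,[\hf]^2\}$. Conditions (U2) and (U3) say that $M(\la)<h$, or that $h_0=h$ and $\la$ is admissible. For entries with $u>0$ between admissible patterns, all arguments in \eqref{holes} then have absolute value less than $h$. So $w$ is positive, as at $q=1$. Condition (U4) says that $\la$ is admissible. In cases (U4) and (U5), all rows of admissible patterns have the form $(s,\dots,s,*)$, and Lemma \ref{window}(b) applies. In every case $L_\la$ exists by Lemma \ref{special}.

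For the converse, let $L_\la$ exist, with $\la=(s,\la')$ and $N\geq3$. For even $N$, a twist preserves the absolute values of the weights, and hence the $|\la_i|$. So we may then assume $\theta<\pi/2$. We use induction on $n$, so that $L_{\la'}=\bar V_{\la'}$. Repeated use of Lemma \ref{jones}(a) gives a $U_5$-constituent $L_{(s,j)}$, and then a $U_4$-constituent $L_{(s,y)}$ with $y\in\{0,\hf\}$. By Lemma \ref{window}(a) there are three cases.

{\it Case 1: $h_0<\infty$.} We must show that $\la$ is admissible, which is true for $n\leq4$. By Lemma \ref{jones}(b), $L_{\la'}$ occurs in a $U_{n-1}$-constituent $L_\mu$ with $\mu_1=s$. By induction $\mu$ is admissible, so $L_\mu=\bar V_\mu$. Hence $\la'$ is admissible with respect to $N$. But $\la'$ and $\la$ have the same holes.

{\it Case 2: $h\notin\delta\Z$, with $h>3/2$ for $N=3$ and $h>N-1$ for $N\geq4$.} We show $M(\la)<h$ for all $n\geq3$; for $n=3$ this is the assumption. The module $L_{\la'}$ contains its highest pattern. So, by Lemma \ref{jones}(a), $L_\mu$ exists for the truncation $\mu$ of $\la$. Hence $M:=M(\la)\leq M(\mu)+\delta<h+\delta$.

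Suppose $M>h$; then $[M]<0$. Consider the arguments in the denominators of \eqref{holes}, and in the numerators with $u>0$. Each has absolute value at most $M-\delta<h$, unless it is the height $M$ of a row. (For odd $N\geq5$, note that $m_1\leq M-1$ by \eqref{max}.) So Lemma \ref{special} applies, and $L_\la=V_\la$.

The highest pattern has no row of height $M$. Hence some entry joins a pattern without such a row to a pattern with one. As in the proof of Lemma \ref{special}, its square contains the factor $[M]$, exactly once. So $w<0$, a contradiction.

{\it Case 3: $N\geq5$ is odd and $\theta\in I_N\setminus\{\theta_N\}$.} Here $p>N+2$. Let $n=5$ and $\la_2<s$. Then $m_1\leq N/2+1$ by \eqref{max}, so Lemma \ref{special} gives $L_\la=V_\la$. This module contains $V_{(s-1,1/2)}$, contrary to Lemma \ref{window}(b). So $\la=(s,s)$.

For $n=6$, Lemma \ref{jones}(a) gives a constituent $L_{(s,|\la_3|)}$, so $|\la_3|=s$. For $n\geq7$ it gives a $U_7$-constituent $L_{(s,\nu_1,\nu_2)}$. The $U_5$-module $L_{(\nu_1,\nu_2)}$ contains the $U_4$-module $L_{(\nu_1,1/2)}$. So the $U_6$-module $L_{(s,\nu_1,1/2)}$ would exist, which we have just excluded.
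\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions \ref{dichotomy} and \ref{exist}, an irreducible unitary representation is toric, an $L_\la$ allowed at $\theta$, or a twist of an $L_\la$ allowed at $\pi-\theta$. Twists for integral $\la$ are classical. For half-integral $\la$, the classes up to sign changes are indexed by the $\la$ with positive coordinates, by Section \ref{labels}.

In a twist for half-integral $\la$, each string has its eigenvalues in one of the disjoint sets $\pm\{[h/2+r]:r=\hf,\dots,s\}$. The two corresponding spectral projections of $B_i$ therefore commute with all generators. So the spectrum of each $B_i$ lies in one of these sets. Hence the $2^{n-1}$ sign changes are inequivalent, and none is classical.

Finally, suppose a classical $H$ is toric. As $\Om_1=0$, the weights of $X_1$ are singular by \eqref{casimir}. So $u_1$ has an eigenvalue $\pm1$ on $\A_{n-1}\otimes_{\A_{n-1}^\sigma}H$. Its eigenspace is stable under $\sigma,u_3,u_4$. If $\sigma$ were $-1$ on it, then $u_3^2=1$ there, contradicting $u_3^2u_4=q^2u_4u_3^2$. So the eigenspace meets $H$, and $X_1$ has an extreme weight. This is impossible for $N<p$. By twisting, the modules in (c) are not toric either.
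\end{proof}

\section{Discussion of our results}\label{discuss}

\subsection{Comparison with earlier work}
For $q=e^{2\pi i/\ell}$, the bound $\la_1\leq\ell/4$ in \cite[Theorem 6.6 and Remark 6.7]{W} does not suffice for existence. For $n=6$ and $\ell=10$, the weight $(2,0,0)$ satisfies it and fails (U3).

The discrete parts of (U2) and (U3) are the alcove conditions expected from the fusion categories in \cite{W12}, \cite{W20}. For $N=3$, the non-classical modules come from Temperley--Lieb algebras \cite{W20}, and (U2) agrees with the known results for these, see \cite{W88}, \cite{St}.

The family (U4) exists for every $n$, at an odd root of unity next to $\sqrt{-1}$. It has $\la_1=\ell/2-1$, about twice the bound above. The order $\ell=N+2$ also appears in Rowell's study of unitarity for categories of type $B$ \cite{R}, where it is exceptional because of rank-level duality with $\mathfrak{sp}_2$.

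\subsection{The excluded cases}
For $\theta=\pi/2$, relation \eqref{serre} holds whenever all $B_i^2=\hf$. So for $n\geq4$, every unitary representation of $(\Z/2\times\Z/2)*\Z/2$ gives one of $U_n$, with the same commutant. This group has a non-abelian free subgroup of finite index, so the classification problem is wild.

For $n=3,4$, Lemma \ref{special} shows that $L_\la$ exists exactly when its numbers \eqref{w3} and \eqref{w4} are positive. If $q$ is not a root of unity, the proof of Proposition \ref{dichotomy} shows that these modules, their twists and the toric ones are again all. At roots of unity there are further modules for $n=3,4$, with strings that are not symmetric. We have not parametrized those.

\end{document}
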